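\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\title{The weighted geodesic center of a simple polygon in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
The weighted geodesic center of $m$ sites in a simple $n$-gon $P$ is the point of $P$ at which the largest weighted shortest-path distance to a site is smallest. When the sites are the vertices and all weights are equal, Ahn, Barba, Bose, De Carufel, Korman and Oh [Disc.\ \& Comput.\ Geom.\ 2016] find this point in $O(n)$ time. Their method depends on an ordering property of farthest neighbors that weights destroy. We give a deterministic $O(n+m)$-time algorithm for sites at the vertices with arbitrary positive weights, and more generally with increasing semialgebraic cost functions. No general position is assumed. For sites anywhere in $P$ we give a randomized algorithm with expected running time $O(n+m\log n)$, and we prove that this is optimal, even without weights.
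\end{abstract}

\section{Introduction}
Throughout, $P$ is a closed simple polygon and $n$ is its number of vertices. For $x,y\in P$, the \emph{geodesic} $\pi(x,y)$ is the shortest path from $x$ to $y$ inside $P$, and $d(x,y)$ is its length. A \emph{site} is a point $s\in P$ equipped with a \emph{cost function} $\varphi_s\colon[0,\infty)\to\mathbb R$. The main example is $\varphi_s(\delta)=w_s\delta+a_s$ with $w_s>0$. We allow any continuous, strictly increasing function whose graph is described by a constant number of polynomial inequalities of constant degree. Several sites may share a location. For a set $S$ of $m$ sites, put
\[
f_s(x)=\varphi_s(d(x,s)),\qquad F(x)=\max_{s\in S}f_s(x).
\]
The \emph{weighted geodesic center} of $S$ is the point $c$ that minimizes $F$, and $F(c)$ is the \emph{radius}. A point of $P$ farthest from a given point is always a vertex. Hence the classical geodesic center of $P$ is the case in which $S$ is the vertex set and every $\varphi_s$ is the identity.

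We prove the following results.
\begin{enumerate}
\item If the sites are at vertices of $P$, then $c$ can be computed deterministically in $O(n+m)$ time (Theorem~\ref{thm:main}). This covers any boundary sites given in boundary order, since they can be made vertices.
\item After $O(n)$ preprocessing of $P$, the center of $m$ sites placed anywhere in $P$ can be computed in $O(m\log n+\log m\log^2n)$ expected time. The total is $O(n+m\log n)$ (Theorem~\ref{thm:any}).
\item The term $m\log n$ is necessary, even without weights and with unlimited preprocessing (Theorem~\ref{thm:lower}).
\end{enumerate}
Thus both total running times are optimal, and so is the query time when $m\ge\log n\log\log n$. We have not been able to derandomize the second result.

We use the real RAM with constant-time extraction of roots of polynomials of constant degree, so semialgebraic problems of constant size take constant time~\cite{BPR}. We make no general position assumption; in particular, $P$ may have straight angles.

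\subsection{Previous Work}
Asano and Toussaint~\cite{AT} computed the geodesic center of $P$ in $O(n^4\log n)$ time, and Pollack, Sharir and Rote~\cite{PSR} in $O(n\log n)$ time. Ahn et al.~\cite{Ahn} reached $O(n)$. Lubiw and Naredla~\cite{LN} repaired the $\eps$-net step of that algorithm and extended it to the case where the sites are the edges of $P$.

For $m$ unweighted points in $P$, the best previous bound is $O(n+m\log m)$. It follows from~\cite{Ahn} by way of the geodesic convex hull, or from Wang's construction of the farthest-point Voronoi diagram~\cite{WangFVD}. After $O(n)$ preprocessing, Oh and Ahn~\cite{OA} find the center of $m$ unweighted query points in $O(m\log m\log^2n)$ time. Brewer and Wang~\cite{BW} recently lowered this to $O(m\log m+m\log^2n)$. These algorithms are deterministic.

Weighted centers can be found in linear time in a tree, by Megiddo~\cite{Meg}, and in the Euclidean plane, by Dyer~\cite{Dyer}. In a simple polygon, additive weights on boundary sites are handled by Barba's randomized linear-time construction of the farthest-point Voronoi diagram~\cite{Barba}. We are not aware of an earlier linear-time algorithm for multiplicative weights. The algorithms of~\cite{Ahn,LN} start from the matrix search of Hershberger and Suri~\cite{HS}, and they use the fact that farthest neighbors follow the cyclic order of the boundary~\cite{AFW}. This fact fails with multiplicative weights. Even in a convex polygon, the weighted bisector of two sites lies on a circle, which may cross the boundary $\Omega(n)$ times.

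\subsection{Outline}
We never compute farthest neighbors of vertices. Instead we follow Clarkson's sampling scheme~\cite{Cla}: solve the problem for a small sample of the sites, add the sites that this solution serves badly, and repeat. Four rounds suffice. Two obstacles separate this scheme from a deterministic linear bound.

The first is the choice of the sample. The derandomization of Chazelle and Matou\v sek~\cite{CM} needs a range space of bounded VC-dimension, and we have no such bound, because one distance function may have $\Omega(n)$ algebraic pieces. In Section~\ref{sec:sample} we cut the sites into groups of constant size along the boundary. We show that, from any viewpoint, almost every group behaves like a semialgebraic family with four parameters. This is enough to choose the sample group by group.

The second is that a subproblem with few sites still lives in a polygon with $n$ vertices. In Section~\ref{sec:shrink} we shrink the polygon. Using a constant number of tests in the style of the chord oracle of~\cite{PSR}, we learn most of the geodesics from the sites to the unknown center. We then move each site along the known part of its geodesic. The unknown parts are covered by few triangles, and Section~\ref{sec:enclose} shows how to enclose these in a small simple polygon.

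Section~\ref{sec:rec} combines the two reductions. Section~\ref{sec:any} treats sites in the interior.

\section{Descent Directions and Sight Triangles}
The facts in this section are mostly standard. We state them in a form that allows degeneracies.

A triangulation of $P$ can be computed in $O(n)$ time~\cite{Cha}, and then so can the shortest-path tree $T_x$ of any point $x\in P$~\cite{GHLST}. We count every vertex of $P$ on a geodesic as a node of that geodesic, whether or not it turns there. This only fixes how ties are broken when $T_x$ is built. A locally shortest path in $P$ is a geodesic. In particular we have the \emph{splicing rule}: if one geodesic ends with a segment of positive length and another begins with that same segment, then their union is a geodesic.

\subsection{Descent directions}
Since $P$ is glued from triangles in a tree-like way, $(P,d)$ is a CAT(0) space~\cite[Chapter II.11]{BH}. Hence $d(\cdot,s)$ is convex along geodesics (see also~\cite{PSR}). Moreover, at the midpoint of a geodesic of positive length it is strictly smaller than at one of the endpoints. It follows that every sublevel set of $F$ is \emph{geodesically convex}, meaning that it contains the geodesic between any two of its points. It also follows that $F$ has a unique minimizer on every nonempty closed geodesically convex set.

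We minimize $F$ over a \emph{domain} $D$, which is either $P$ or a segment in $P$, and we write $c$ for the minimizer. Fix $p\in D$. A site is \emph{tight} at $p$ if $f_s(p)=F(p)$. If $s\ne p$, let $u_s$ be the initial direction of $\pi(p,s)$. A direction $u$ at $p$ is a \emph{descent direction} if it points into $D$, no tight site is located at $p$, and $\angle(u,u_s)<\pi/2$ for every tight site $s$. Angles are measured inside $P$.

\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item[(a)] We have $p=c$ if and only if there is no descent direction at $p$. A short step in a descent direction decreases $F$. This also holds if $D$ is a triangle in $P$.
\item[(b)] Some $B\subseteq S$ with $|B|\le3$ has the same center and radius as $S$. If $D$ is a segment, two sites suffice.
\item[(c)] If the sites are at vertices, then in $O(n+m)$ time we can either certify that $p=c$ or find $x\in D$ with $F(x)<F(p)$.
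\end{enumerate}
\end{lemma}
\begin{proof}
For $s\neq p$, the derivative of $d(\cdot,s)$ at $p$ in direction $u$ is $-\cos\min\{\pi,\angle(u,u_s)\}$. So a short step in a descent direction decreases $F$. Conversely, if $p\ne c$, then $d(c,s)<d(p,s)$ for every site tight at $p$. By convexity, $\pi(p,c)$ starts in a descent direction. This proves (a).

By (a), for (b) we need few tight sites that already rule out all descent directions at $c$. A tight site located at $c$ does so alone. Otherwise, if $D$ is a segment, one site is needed for each of at most two directions. If $D=P$ and $c$ is interior, the origin lies in the convex hull of the vectors $u_s$, and hence in that of three of them. If $D=P$ and $c$ is on the boundary, the directions form an interval, and Helly's theorem on the line gives two sites.

For (c), compute $T_p$ and look for a descent direction $u$ by intersecting the allowed arcs one at a time. Suppose there is one. Let $\rho$ be half the distance from $p$ to the nearest edge not containing $p$. Within Euclidean distance $\rho$ of $p$, the polygon is a disk or a sector, and $p+\rho u_s$ lies on $\pi(p,s)$. Choose $\delta>0$ so that $x=p+\delta u\in D$, so that $\delta<\rho\cos\angle(u,u_s)$ for all tight $s$, and so that $\varphi_s(d(p,s)+\delta)<F(p)$ for all other $s$. For tight $s$, the point $x$ sees $p+\rho u_s$ at distance less than $\rho$. Thus $F(x)<F(p)$.
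\end{proof}

A \emph{maximal segment} of $P$ is a connected component of the intersection of $P$ with a line. It may touch the boundary many times, but it still has two sides.

\begin{lemma}\label{lem:sides}
If $\sigma$ is a maximal segment on a line $\ell$, then $P\setminus\sigma$ is the disjoint union of two relatively open sets that agree near $\sigma$ with the two open half-planes of $\ell$.
\end{lemma}
\begin{proof}
Prolong $\sigma$ slightly to a segment $\sigma'$ with $\sigma'\cap P=\sigma$ and with both ends outside $P$. Suppose a component of $P\setminus\sigma$ approached $\sigma$ from both half-planes. Then some closed curve in $P$ would cross $\sigma'$ exactly once, and so would wind around one end of $\sigma'$. This is impossible, as $P$ is simply connected.
\end{proof}

We call these two sets the \emph{sides} of $\sigma$. A path in $P$ that starts on $\sigma$ and stays in one closed half-plane of $\ell$ never enters the opposite side. The side of a point $x$ can be read off in $O(n)$ time from a geodesic joining $\sigma$ to $x$.

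\subsection{Sight triangles}
Let $e=ab$ be a diagonal of $P$, that is, a segment between two vertices whose relative interior lies in the interior of $P$. Let $W$ be one of the two subpolygons that it determines. The vertices of $W$ other than $a$ and $b$ are said to lie \emph{behind} $e$. For such a vertex $v$ and $t\in\{a,b\}$, let $v_t$ be the parent of $v$ in $T_t$. As in~\cite{PSR,Ahn}, we call $v$ \emph{visible} if $v_a\ne v_b$. The next lemma lists the usual properties of the funnel bounded by $\pi(v,a)$, $\pi(v,b)$ and $e$.

\begin{lemma}[\cite{LP,GHLST}]\label{lem:funnel}
Let $v$ lie behind $e$, and let $z\in e$.
\begin{enumerate}
\item[(a)] The vertices of $P$ on $\pi(v,z)$ form an initial part of $\pi(v,a)$ or of $\pi(v,b)$.
\item[(b)] If $v$ is not visible, then $\pi(v,z)$ starts with the edge $vv_a$.
\item[(c)] If $v$ is visible, then the rays from $v$ through $v_a$ and $v_b$ meet $e$ in two distinct points. With $v$, these span a triangle $\triangle_v\subseteq W$ that contains $v_a$ and $v_b$. Its base is the set of points of $e$ that $v$ sees. Each $v_t$ is visible or equal to $t$.
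\end{enumerate}
\end{lemma}

We call $\triangle_v$ the \emph{sight triangle} of $v$. A \emph{piece} is a subpolygon $K$ cut out of $P$ by non-crossing diagonals, and these diagonals are its \emph{doors}. For a door, $W$ always denotes the subpolygon that does not contain $K$. Pieces are geodesically convex.

In Sections~\ref{sec:sample}--\ref{sec:rec}, all sites are at vertices, and $N=n+m$ is the \emph{size} of the instance $(P,S,D)$.

\section{Sampling the sites}\label{sec:sample}
Let $\beta$ be a large constant. List the sites in boundary order, and cut the list into $\lceil m/\beta\rceil$ \emph{groups} of at most $\beta$ consecutive sites. For a group $G$, put
\[
G(x,r)=\{s\in G: f_s(x)>r\}.
\]
Let $T_x(G)$ be the smallest subtree of $T_x$ that contains the locations of the sites of $G$. Its highest node is its \emph{top}.

Deleting an edge of $T_x$ leaves two disjoint connected subsets of $P$, whose vertices cannot alternate along the boundary. So the descendants of a vertex form a cyclic interval, and such an interval splits at most two groups. Therefore
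\begin{equation}\label{eq:two}
\text{each edge of $T_x$ belongs to $T_x(G)$ for at most two groups $G$.}
\end{equation}

Suppose that $G$ lies behind a diagonal $e=ab$. We call $G$ \emph{light} for $e$ if $T_a(G)$ and $T_b(G)$ together have at most $\beta^2$ edges. A point $x$ on $e$ or on its other side is \emph{regular} for $G$ and $e$ if the lower endpoint of every edge of $T_x(G)$ lies behind $e$. In $O(N)$ time we compute $T_a$, $T_b$ and the sight triangles. By~\eqref{eq:two} and lowest common ancestor queries~\cite{HT}, the same time suffices to compute $T_a(G)$ and $T_b(G)$ for all groups.

\begin{lemma}\label{lem:ranges}
If $G$ is light for $e$, then in constant time we can list $\beta^{O(1)}$ subsets of $G$ that include $G(x,r)$ for every regular $x$ and every $r$. The exponent does not depend on $\beta$.
\end{lemma}
\begin{proof}
Let $Y$ consist of $a$, $b$ and the nodes of $T_a(G)$ and $T_b(G)$, so $|Y|\le\beta^2+4$. Fix a regular point $x$.

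We first show that every node $w$ of $T_x(G)$ behind $e$ is in $Y$. This is clear if a site of $G$ is located at $w$. Otherwise $w$ has a child $w'$ in $T_x(G)$, from which some $s\in G$ descends. By Lemma~\ref{lem:funnel}(a), $\pi(w,s)$ is part of $\pi(t,s)$ for some $t\in\{a,b\}$. If $w$ were not in $T_t(G)$, all of $G$ would descend from $w'$ in $T_t$. By splicing along $ww'$, all of $G$ would descend from $w'$ in $T_x$ too. This contradicts the fact that $ww'$ is an edge of $T_x(G)$.

Let $q$ be the top of $T_x(G)$ and let $\tau=d(x,q)$. Then $d(x,s)=\tau+d(q,s)$ for all $s\in G$. Two cases arise.

\textbf{Case 1.} $q$ is $a$, $b$ or a vertex behind $e$. Then $q\in Y$, and $q$ lies on $\pi(a,s)$ or $\pi(b,s)$ for each $s\in G$. Hence
\[
d(q,s)=\max_{t\in\{a,b\}}\bigl(d(t,s)-d(t,q)\bigr).
\]
For each of the $|Y|$ choices of $q$, the set $G(x,r)$ depends only on $(\tau,r)$.

\textbf{Case 2.} $q$ is any other point. Call $u\in Y$ a \emph{candidate} for $s$ if $u$ is visible, $u$ lies on $\pi(a,s)$ or $\pi(b,s)$, and the Euclidean segment $qu$ meets the base of $\triangle_u$. We claim that
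\begin{equation}\label{eq:min}
d(q,s)=\min\{|qu|+d(u,s): u\text{ is a candidate for }s\}.
\end{equation}
By regularity, the first edge of $\pi(q,s)$ ends at a vertex behind $e$, and this vertex is in $Y$. The edge meets $e$ at a point $z\notin\{a,b\}$. By Lemma~\ref{lem:funnel}, its endpoint is a candidate. So the minimum is at most $d(q,s)$.

For the other inequality, consider the convex function $\psi(z')=|qz'|+d(z',s)$ on $e$. The open segment $qz$ contains no vertex, and $z$ is interior to $P$, so this open segment lies in the interior of $P$. Hence $qz'\subseteq P$ for all $z'\in e$ near $z$. For these points, $\psi(z')\ge d(q,s)=\psi(z)$. By convexity, $\psi\ge d(q,s)$ on all of $e$. If $u$ is any candidate and $qu$ meets the base of $\triangle_u$ at $z'$, then $|qu|+d(u,s)\ge\psi(z')\ge d(q,s)$. This proves~\eqref{eq:min}.

The lengths $d(u,s)$ in~\eqref{eq:min} are known from $T_a$ and $T_b$. Thus $s\in G(x,r)$ is a Boolean combination of the conditions ``$qu$ meets the base of $\triangle_u$'' and ``$\varphi_s(\tau+|qu|+d(u,s))>r$''. Each is a semialgebraic condition of constant complexity on $(q,\tau,r)\in\mathbb R^4$.

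In both cases, $G(x,r)$ is determined by the signs of $O(\beta^3)$ polynomials of constant degree in at most four variables. There are $\beta^{O(1)}$ sign patterns, and they can be listed in time depending only on $\beta$~\cite{BPR}.
\end{proof}

\begin{lemma}\label{lem:sample}
Fix $\eps>0$, and let $N$ be large enough. In $O(N)$ time we can find a nonempty set $R\subseteq S$ with $|R|\le\eps N$ and the following property. For all $x\in P$ and $r\in\mathbb R$, if $f_s(x)\le r$ for all $s\in R$, then $f_s(x)>r$ for at most $\eps N$ sites.
\end{lemma}
\begin{proof}
By repeated balanced splits of a triangulation, cut $P$ along $O(\beta^2)$ diagonals into pieces with at most $N/\beta^2$ vertices each. For a group $G$, collect the subsets given by Lemma~\ref{lem:ranges} for all these diagonals behind which $G$ lies and for which it is light. If all sites of $G$ share one location, add the sets $\{s\in G:\varphi_s(\tau)>r\}$ for all $\tau\ge0$ and $r$. We have collected $\beta^{O(1)}$ sets.

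Among any sets that each contain at least $\sqrt\beta$ sites of $G$, some site lies in at least a $1/\sqrt\beta$ fraction. So the greedy algorithm finds $O(\sqrt\beta\log\beta)$ sites that hit every collected set of size at least $\sqrt\beta$. Let $R$ consist of these sites, over all groups, and one arbitrary site. All this takes $O(N)$ time.

Fix $x$ and $r$ as in the statement, and let $K$ be a piece containing $x$. If $G(x,r)$ was collected, then it has fewer than $\sqrt\beta$ elements, because it misses $R$. Every other group is of one of three types.
\begin{enumerate}
\item $G$ is neither at a single location nor behind a single door of $K$. Then the boundary arc spanned by $G$ has positive length and contains a vertex of $K$. Each vertex of $K$ accounts for at most two such groups.
\item $G$ is behind a door of $K$, but $x$ is not regular. Then some edge of $T_x(G)$ has its lower endpoint at a vertex of $K$. By~\eqref{eq:two}, each vertex of $K$ accounts for at most two such groups.
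\item $G$ is behind a door $ab$ of $K$, but is not light for it. The subpolygons $W$ of the doors of $K$ have at most $2n$ vertices in total. By~\eqref{eq:two}, the trees $T_a(G)$ and $T_b(G)$ have at most $8n$ edges in total, over all doors of $K$ and all groups behind them. So there are at most $8n/\beta^2$ such groups.
\end{enumerate}
These are at most $12N/\beta^2$ groups in all. Therefore at most $\lceil m/\beta\rceil\sqrt\beta+12N/\beta$ sites have $f_s(x)>r$. Also $|R|=O(\lceil m/\beta\rceil\sqrt\beta\log\beta)$. Both quantities are at most $\eps N$ if first $\beta$ and then $N$ are large enough.
\end{proof}

\section{Enclosing sight triangles}\label{sec:enclose}
The sides of $k$ sight triangles may cross $\Omega(k^2)$ times. We show that the outer boundary of their union has linear size and can be traced in linear time. The method is that of horizon trees~\cite{EG}; compare Wang's construction of a zone from sorted input~\cite{WangZone}.

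Consider one door $e=ab$. Place it on the $x$-axis, with $a$ to the left of $b$ and the sight triangles above it. Let $v_1,\dots,v_k$ be visible vertices, in their order along the boundary of $W$ from $a$ to $b$. Let $y_i>0$ be the height of $v_i$. Write the left and right sides of $\triangle_{v_i}$ as graphs $x=\lambda_i(y)$ and $x=\rho_i(y)$ over $[0,y_i]$.

\begin{lemma}\label{lem:order}
Let $h<j$ and $y^*=\min\{y_h,y_j\}$. Then $\rho_h(y^*)\le\lambda_j(y^*)$. The heights $y\in[0,y^*]$ with $\rho_h(y)\ge\lambda_j(y)$ form either the empty set or an interval $[0,\tau]$, with equality at $\tau$ and nowhere else.
\end{lemma}
\begin{proof}
Join $v_h$ and $v_j$ to distinct interior points of their bases. These two segments run through the interior of $W$. They cross if and only if their endpoints alternate on the boundary of $W$, that is, if and only if the foot of the first is to the right of the foot of the second. Whether they cross or not, the first is therefore to the left of the second at height $y^*$. Letting the feet tend to the ends of the bases gives $\rho_h(y^*)\le\lambda_j(y^*)$.

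If equality holds, the lower apex lies on a side of the other triangle. It then sees the whole base of that triangle, and so $\rho_h(0)>\lambda_j(0)$. The second claim follows because $\lambda_j-\rho_h$ is linear.
\end{proof}

Applying the lemma twice, we get
\begin{equation}\label{eq:three}
\rho_h(y_l)\le\lambda_j(y_l)\qquad\text{if $h<l<j$ and $y_l\le\min\{y_h,y_j\}$.}
\end{equation}

\begin{lemma}\label{lem:enclose}
Let $K$ be a piece with $|K|$ vertices. Let $X$ be a set of visible vertices behind its doors, given in boundary order with their sight triangles. In $O(|K|+|X|)$ time we can construct a simple polygon $P'\subseteq P$ with at most $|K|+7|X|$ vertices that contains $K$ and all these triangles. The points of $X$ and the vertices of $K$ are vertices of $P'$.
\end{lemma}
\begin{proof}
Let $U$ be the union of $K$ and the triangles, and let $P'$ be $U$ with its holes filled. The polygonal set $U$ is the closure of its connected interior, so $P'$ is a simple polygon. It lies in $P$ because $P$ is simply connected. A hole of $U$ lies behind a single door, and is enclosed by that door and its triangles. A door with no triangles is part of the boundary of $P'$. We now trace the boundary behind a door with $k\ge1$ triangles.

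For $0\le i\le k$ and $y\ge0$, define
\[
\alpha_i(y)=\max\{\rho_h(y):h\le i,\ y_h\ge y\},\qquad
\omega_i(y)=\min\{\lambda_j(y):j>i,\ y_j\ge y\},
\]
where $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.

\textbf{The walls.} Let $h<i$. The linear function $\rho_h-\rho_i$ is non-positive at $\min\{y_h,y_i\}$ by Lemma~\ref{lem:order}. By~\eqref{eq:three} it is also non-positive at $y_{i-1}$, if that height is smaller. So it is positive only on an initial interval that ends at or below $\min\{y_{i-1},y_i\}$. Consequently, for $i\ge 2$ there is a height $\tau_i\le\min\{y_{i-1},y_i\}$ such that
\[
\alpha_i=\alpha_{i-1}>\rho_i\ \text{ on }[0,\tau_i),\qquad \alpha_i=\rho_i\ \text{ on }[\tau_i,y_i].
\]
By induction, the graph of $\alpha_i$ over $[0,y_i]$ is a polygonal path that descends from $v_i$ to $e$. It consists of one new segment followed by a final part of the previous path.

We store these paths as linked lists with shared tails, and find $\tau_i$ by scanning the previous path from the top. A segment that is passed over appears in no later path. So all the paths are built in $O(k)$ time, and together they have at most $k$ bends. Symmetrically, we obtain the graphs of $\omega_i$ over $[0,y_{i+1}]$.

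\textbf{The gaps.} Let $0<i<k$. By Lemma~\ref{lem:order}, the set $\{y:\alpha_i(y)\ge\omega_i(y)\}$ is either empty or an interval $[0,\theta_i]$ with $\alpha_i(\theta_i)=\omega_i(\theta_i)$. By~\eqref{eq:three}, applied to the lower of $v_i$ and $v_{i+1}$, we have $\theta_i\le\min\{y_i,y_{i+1}\}$. Put $\theta_i=0$ if the set is empty or if $i\in\{0,k\}$.

Let $\gamma_i$ be the simple path that descends from $v_i$ along $\alpha_i$ to height $\theta_i$, runs along $e$ if it has not yet met $\omega_i$, and climbs along $\omega_i$ to $v_{i+1}$. Here $v_0=a$ and $v_{k+1}=b$, so $\gamma_0$ has no descent and $\gamma_k$ has no climb. Clearly $\gamma_i\subseteq U$. Now consider
\[
O_i=\{(x,y):y>\theta_i,\ \alpha_i(y)<x<\omega_i(y)\}.
\]
This set is open, and its section at each height above $\theta_i$ is a nonempty interval. So it is connected and unbounded. It misses $e$ and the triangles of $e$, and hence also the holes that they enclose. Since $\gamma_i$ lies in the closure of $O_i$, it lies on the boundary of $P'$.

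The vertices of $K$ and the points of $X$ lie on the boundaries of both $P$ and $P'\subseteq P$, so they occur in the same cyclic order on both. It follows that $\gamma_0\gamma_1\cdots\gamma_k$ is the part of the boundary of $P'$ that replaces $e$. Apart from $a$ and $b$, its vertices are $k$ apexes, at most $2k$ bends, and at most $2(k+1)$ lowest points. This makes at most $7k$. We find each $\gamma_i$ in time proportional to its size by descending its two lists together, always advancing the higher one.
\end{proof}

\section{Shrinking the polygon}\label{sec:shrink}
In this section we replace $P$ by a polygon of size at most $\eps n+O(m)$ without changing the center. When $D=P$, we assume that instances whose domain is a segment can be solved in linear time. When $D$ is a segment, we assume nothing.

We maintain a point $x_0\in D$, initially arbitrary, and think of the set
\[
\Omega=\{x\in D:F(x)\le F(x_0)\}.
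\]
This set is geodesically convex and contains $c$. We only replace $x_0$ by better points, so $\Omega$ only shrinks. To \emph{exclude} a set is to make $\Omega$ disjoint from it. By Lemma~\ref{lem:descent}(c), in $O(N)$ time we can exclude any point $p\in D$, unless we discover that $p=c$. If $D=P$, we can exclude any segment $\sigma\subseteq P$ in $O(N)$ time: minimize $F$ on $\sigma$ and exclude the minimizer. If we ever discover $c$, we stop.

\subsection{Settling most of the tree edges}
We first confine $\Omega$ to a small piece. Take a diagonal $e$ that splits the triangles of the current piece in a balanced way. If $D=P$, exclude $e$. If $D$ is a segment, exclude the endpoints of $e\cap D$. Now $\Omega$ misses $e$ or lies in $e$. So it lies in one of the two closed parts, and $x_0$ tells us which. For any constant $\eps>0$, a constant number of such steps gives a piece $K\supseteq\Omega$ with $O(1)$ doors and at most $\max\{3,\eps n/2\}$ vertices.

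A \emph{question} is a pair $(v,t)$, where $v$ is a visible vertex behind a door $e$ of $K$ and $t$ is an endpoint of $e$. There are at most $2n$ questions. The question is \emph{true} at $x\in K$ if $\pi(v,x)$ starts with the edge $vv_t$. Follow the ray from $v$ through $v_t$ until it reaches $e$, and from there for as long as it stays in $P$. The second part is the \emph{extension} of the question. We never compute its far end. The question is \emph{settled} once we know that $\Omega$ is disjoint from its extension or contained in it.

\begin{lemma}\label{lem:settled}
A settled question has the same answer at $x_0$ and at $c$.
\end{lemma}
\begin{proof}
The question is true at all points of $K$ on the extension. The set of points of $K$ at which it is true is closed. At such a point $x$ off the extension, $\pi(v,x)$ turns strictly at $v_t$ or at a later vertex. By splicing, the geodesics to all points near $x$ pass through that vertex too. So the answer is locally constant off the extension, and $\Omega$ is connected.
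\end{proof}

The next lemma adapts the line-pairing argument of Megiddo~\cite{Meg} and Dyer~\cite{Dyer} to rays that the polygon may block.

\begin{lemma}\label{lem:cut}
Given $k$ questions of one door $e$, we can settle at least $k/8$ of them in $O(N)$ time.
\end{lemma}
\begin{proof}
Suppose first that $D$ is a segment. If the line of an extension misses $D$, the question is already settled. The same holds if the line contains $D$. Indeed, the segment $\Omega\subseteq K$ can pass neither the far end of the extension nor its start, before which the line lies in $W\setminus e$. Each remaining line meets $D$ in one point. Excluding the median of these points settles half of the remaining questions.

Now let $D=P$. Choose affine coordinates in which $e$ is on the $x$-axis, the extensions go upward, and their median direction is vertical. Form as many disjoint pairs $(\sigma^-,\sigma^+)$ as possible, with $\sigma^-$ leaning left and $\sigma^+$ leaning right. Let each vertical extension form a pair with itself. This gives at least $k/2$ pairs. For each pair, let $q=(x_q,y_q)$ be the intersection of its two lines, or the starting point if the pair is vertical. Then $x_q$ lies between the abscissae of the two starting points.

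Let $\xi$ be the median of the values $x_q$, and let $o=(\xi,0)\in e$. Exclude the maximal vertical segment $\mu$ through $o$. By symmetry, assume that $\Omega$ is on the right side of $\mu$, in the sense of Lemma~\ref{lem:sides}. Keep the pairs with $x_q\le\xi$, and let $h$ be the median of their values $y_q$. Call a kept pair \emph{low} if $y_q\le h$ and \emph{high} if $y_q\ge h$. There are at least $k/8$ of each kind. We show that all pairs of one kind have a member that misses $\Omega$.

A kept vertical extension is reached from $o$ along $e$ without leaving the half-plane $x\le\xi$. So it misses the right side of $\mu$. For the other kept pairs, let $y^-$ and $y^+$ be the heights at which the lines of $\sigma^-$ and $\sigma^+$ meet the line $x=\xi$. Then $y^-\le y_q\le y^+$. Put $o'=(\xi,h)$.

\textbf{Case 1.} $h\le0$. In a low pair, $\sigma^-$ lies in the half-plane $x\le\xi$. As for vertical extensions, it misses the right side of $\mu$.

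\textbf{Case 2.} $h>0$ and $o'\notin\mu$. In a high pair, $\sigma^+$ starts on the left side of $\mu$. Its line passes above $\mu$, so it stays on that side.

\textbf{Case 3.} $h>0$ and $o'\in\mu$. Exclude the maximal horizontal segment $\eta$ through $o'$.

Suppose that $\Omega$ is on the lower side of $\eta$. Take a high pair and a point $p\in\sigma^+$ on the right side of $\mu$. Since $\sigma^+$ starts on the left side, it meets $\mu$ before $p$, at height $y^+\ge h$. The path from $o'$ along $\mu$ and then along $\sigma^+$ to $p$ stays in $y\ge h$. So $p$ is not on the lower side of $\eta$, and $\sigma^+$ misses $\Omega$.

Suppose that $\Omega$ is on the upper side of $\eta$. Take a low pair and a point $p\in\sigma^-$ on the upper side of $\eta$. The start of $\sigma^-$ is on the lower side, since it is reached from $o'$ along $\mu$ and $e$. So $\sigma^-$ meets $\eta$ before $p$, and it does so in $x\le\xi$ because $y^-\le h$. The path from $o'$ along $\eta$ and then along $\sigma^-$ to $p$ stays in $x\le\xi$. So $p$ is not on the right side of $\mu$, and $\sigma^-$ misses $\Omega$.
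\end{proof}

We apply Lemma~\ref{lem:cut} a constant number of times to each door, until at most $\eps n/28$ questions are unsettled. By Lemma~\ref{lem:settled}, the single tree $T_{x_0}$ then tells us which settled questions are true at $c$.

\subsection{Moving the sites}
\emph{Mark} every settled question that is true at $c$. Then, going down each tree $T_t$, mark the question $(v,t)$ whenever $(v_t,t)$ is marked. By splicing, all marked questions are true at $c$.

Give a vertex $v$ behind a door $ab$ a pointer to $v_a$ if $v$ is not visible, and a pointer to $v_t$ if $(v,t)$ is marked. By Lemma~\ref{lem:funnel}(b) and the preceding paragraph, every pointer is the first edge of $\pi(v,c)$. For a site $s$, let $g(s)$ be the vertex at which the chain of pointers from $s$ ends. It lies on $\pi(s,c)$. It is either a vertex of $K$ or a visible vertex with no marked question. All the vertices $g(s)$ and lengths $d(s,g(s))$ can be computed in $O(N)$ time.

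Let $X$ consist of those of the following vertices that lie behind a door: the vertices $g(s)$, and the vertices $v$ and $v_t$ of all unsettled questions $(v,t)$. All of them are visible, and $|X|\le m+\eps n/14$. Let $P'$ be the polygon that Lemma~\ref{lem:enclose} builds from $K$ and $X$.

\begin{lemma}\label{lem:inside}
For every site $s$, the geodesic $\pi(g(s),c)$ lies in $P'$.
\end{lemma}
\begin{proof}
This is clear if $g(s)\in K$. Otherwise, let $z$ be the first point of the geodesic on the door of $g(s)$. The part after $z$ lies in $K$. By Lemma~\ref{lem:funnel}, the vertices on the part up to $z$ form an initial part $g(s)=u_0,u_1,\dots,u_j$ of $\pi(g(s),t)$, for an endpoint $t$ of the door. Those different from $t$ are visible.

For $i<j$, the question $(u_i,t)$ is true at $c$. It is not marked, for otherwise $(u_0,t)$ would be marked too. So it is unsettled. Hence every $u_i$ other than $t$ belongs to $X$. The edge $u_iu_{i+1}$ lies in $\triangle_{u_i}$, and if $u_j\ne t$, then the last segment $u_jz$ lies in $\triangle_{u_j}$.
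\end{proof}

\begin{lemma}\label{lem:shrink}
Fix $\eps>0$. In $O(N)$ time we can either find $c$ or construct an instance with the same center and radius, with $m$ sites, and with at most $\eps n+7m+3$ vertices. Its domain is a segment if $D$ is a segment, and is the whole new polygon if $D=P$.
\end{lemma}
\begin{proof}
Use the polygon $P'$, which has at most $|K|+7|X|\le\eps n+7m+3$ vertices. The new domain is $P'$ if $D=P$, and the segment $D\cap K$ otherwise. In both cases it contains $c$ and is contained in $D$. Move each site $s$ to $g(s)$, and give it the cost function
\[
\delta\mapsto\varphi_s\bigl(d(s,g(s))+\delta\bigr).
\]
Such shifts do not increase the description complexity, even when repeated. Let $F'$ be the new objective. Distances in $P'$ are at least those in $P$, so the triangle inequality gives $F'\ge F$ on $P'$. By Lemma~\ref{lem:inside}, and since $g(s)\in\pi(s,c)$, we have $F'(c)=F(c)$. Hence $c$ minimizes $F'$ over the new domain.
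\end{proof}

\section{Solving the problem by recursion}\label{sec:rec}
We run the following algorithm first for domains that are segments. This justifies the assumption made in Section~\ref{sec:shrink}, and the same algorithm then applies to $D=P$.

Let $\eps=1/300$. An instance whose size is below a suitable constant is a semialgebraic problem of constant size, and we solve it directly. Otherwise, let $R_1$ be the sample of Lemma~\ref{lem:sample}. For $i=1,2,\dots$ do the following.
\begin{enumerate}
\item Apply Lemma~\ref{lem:shrink} to $(P,R_i,D)$ and, unless this finds the center, solve the resulting instance recursively. This gives the center $c_i$ and radius $r_i$ of $R_i$.
\item Using $T_{c_i}$, compute $V_i=\{s\in S:f_s(c_i)>r_i\}$.
\item If $V_i$ is empty, return $c_i$. Otherwise put $R_{i+1}=R_i\cup V_i$.
\end{enumerate}

We always have $r_i\le F(c)$. If $V_i$ is empty, then $F(c_i)=r_i$, and so $c_i=c$.

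To count the rounds we use Clarkson's argument~\cite{Cla}. Let $B$ be as in Lemma~\ref{lem:descent}(b). If $V_i$ misses $B$, then $\max_{s\in B}f_s(c_i)\le r_i\le F(c)$. The center of $B$ is unique, so $c_i=c$ and $r_i=F(c)$, and $V_i$ is empty. Thus every nonempty $V_i$ contains an element of $B\setminus R_i$, and there are at most four rounds.

Since $R_1\subseteq R_i$, Lemma~\ref{lem:sample} gives $|V_i|\le\eps N$. Hence $|R_i|\le4\eps N$ in every round. Each recursive instance therefore has size at most
\[
\eps n+8|R_i|+3\le33\eps N+3\le N/8
\]
for large $N$. The running time satisfies $T(N)\le4T(N/8)+O(N)$, so $T(N)=O(N)$. We have proved our main result.

\begin{theorem}\label{thm:main}
The weighted geodesic center of $m$ sites at the vertices of a simple $n$-gon can be computed deterministically in $O(n+m)$ time. The same holds if the center is required to lie on a given segment in the polygon.
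\end{theorem}

\section{Placing the sites anywhere}\label{sec:any}
Sites in the interior have no boundary order, so Section~\ref{sec:sample} does not apply. We use random sampling instead.

\subsection{The algorithm}
In $O(n)$ time we build a balanced hierarchical decomposition of a triangulation and the structure of Guibas and Hershberger~\cite{GH,Her}. In $O(\log n)$ time, this structure returns the length of a geodesic and a search tree of height $O(\log n)$ on its edges, with access to the lengths of its initial parts. In the same time it finds the point where two geodesics with a common source separate. The next lemma carries the nested binary search of Oh and Ahn~\cite[Section 3]{OA} over to general costs.

\begin{lemma}\label{lem:small}
After this preprocessing, the center of a constant number of sites can be computed in $O(\log^2n)$ time.
\end{lemma}
\begin{proof}
We first minimize $F$ in $O(\log n)$ time on a segment $\sigma$ contained in a triangle of the triangulation. For a site $s$, the prolonged edges of the funnel from $s$ to $\sigma$ cut $\sigma$ into intervals. On each of them, $d(x,s)=\kappa+|xu|$ for some point $u$ and constant $\kappa$. The search trees of the geodesics from $s$ to the ends of $\sigma$ support binary search on these breakpoints, at constant cost per step.

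By Lemma~\ref{lem:descent}(b), it suffices to treat each pair of sites and take the pair with the largest minimum. Let $f$ and $g$ be the two functions of a pair, and find the minimizer of each by binary search. The answer is one of these two points or the crossing of $f$ and $g$ between them. In the last case, orient $\sigma$ so that $f$ increases and $g$ decreases there.

We search the two sets of breakpoints simultaneously, keeping an interval that contains the crossing. A probe outside this interval is decided by its position. Otherwise, let $p$ and $q$ be the probes for $f$ and $g$. If $f(p)\le g(q)$, the crossing is at or after $\min\{p,q\}$. If $f(p)>g(q)$, it is before $\max\{p,q\}$. Either way, one search descends a level. Once one search ends, its function is explicit on the interval, and the other search is an ordinary one. This takes $O(\log n)$ steps.

For a diagonal, minimize $F$ on it and look for a descent direction at the minimizer. If there is none, we have found $c$. Otherwise a nearby point in that direction is better than every point of the diagonal. Sublevel sets are connected, so $c$ lies on the side into which the direction points. Thus $O(\log n)$ such tests find a triangle $\triangle$ that contains $c$.

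For a site $s\notin\triangle$, consider its funnel to the side of $\triangle$ through which its geodesics enter. The prolonged edges of this funnel cut $\triangle$ into a linear sequence of convex regions, on each of which $d(x,s)=\kappa+|xu|$. We find a region containing $c$ by binary search, using the same test with $\triangle$ as the domain. After doing so for every site, we are left with a Euclidean problem of constant size.
\end{proof}

\begin{theorem}\label{thm:any}
After $O(n)$-time preprocessing of a simple $n$-gon, the weighted geodesic center of any $m$ sites in it can be computed in $O(m\log n+\log m\log^2n)$ expected time. Including preprocessing, the expected time is $O(n+m\log n)$.
\end{theorem}
\begin{proof}
The radius is monotone under adding sites. Two nested sets with equal radius have the same center, by uniqueness, and a site increases the radius of a set exactly when its cost at the center exceeds the radius. By Lemma~\ref{lem:descent}(b), we therefore have an LP-type problem of combinatorial dimension at most three.

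Clarkson's algorithm~\cite{Cla,GW} solves such a problem with an expected $O(m)$ violation tests and $O(\log m)$ subproblems of constant size. A violation test is one distance query, and Lemma~\ref{lem:small} solves the subproblems. Finally, $\log m\log^2n=O(n+m\log n)$.
\end{proof}

\subsection{A matching lower bound}
The polygon has to be read, so the term $n$ is needed. It remains to justify the term $m\log n$. Locating the sites is not the issue: in the construction below they all lie in $P$ by design, and all but one lie in a single rectangle contained in $P$.

\begin{theorem}\label{thm:lower}
For every large $n$ there is a simple $n$-gon $P$ with the following property. Any algebraic computation tree that finds the geodesic center of $m\ge3$ unweighted points of $P$ has depth $\Omega(m\log n)$, even if it depends arbitrarily on $P$. The same bound holds for the expected cost of a randomized tree that never errs.
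\end{theorem}
\begin{proof}
For $0\le t\le1/2$, let $E(t)=(t-t^3/3,\,-t^2)$. This is the graph of a strictly concave function over $[0,11/24]$, and it starts at the origin $o$. Its arc length and unit tangent are
\[
L(t)=t+\frac{t^3}{3},\qquad u(t)=\frac{(1-t^2,\,-2t)}{1+t^2}.
\]
Its involute $\Gamma(t)=E(t)+(1-L(t))\,u(t)$ is a rational curve in the unit disk. The first coordinate of $u$ is at least $3/5$, and hence so is that of $\Gamma$.

Choose $0=t_0<t_1<\dots<t_k=1/2$, with $k=\lfloor(n-7)/2\rfloor$. Replace the arc of $E$ over $[t_{j-1},t_j]$ by its chord if $j$ is odd, and by its two end tangents if $j$ is even. This gives a concave polygonal chain $C$. Let $\delta_j$ be the change in length on the $j$th arc. It is negative for odd $j$ and positive for even $j$. For fixed $t_j$, as $t_{j-1}\to0$, the value $|\delta_j|$ has a positive limit, whereas $\sum_{i<j}|\delta_i|\le L(t_{j-1})\to0$. Choosing the parameters from right to left, we can therefore ensure that $|\delta_j|>\sum_{i<j}|\delta_i|$ for all $j$.

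Let $P$ be the square $[-2,2]^2$ with the region vertically below $C$ removed, padded with straight angles to have $n$ vertices. Then $\Gamma\subseteq[3/5,2]\times[-2,2]\subseteq P$. The geodesic from $o$ to $\Gamma(t_j)$ follows $C$ to $E(t_j)$ and then follows the tangent. Its length is $1+\delta_1+\dots+\delta_j$, which is less than $1$ for odd $j$ and greater than $1$ for even $j\ge 2$. So the set
\[
A=\{t\in[0,1/2]:d(o,\Gamma(t))\le1\}
\]
has at least $k/2$ connected components.

Given $z_1,\dots,z_{m-2}\in[0,1/2]$, take the sites $(-1,0)$, $(1,0)$ and $\Gamma(z_1),\dots,\Gamma(z_{m-2})$. The first two see each other and have midpoint $o$. If all $z_i\in A$, the center is therefore $o$. Otherwise all sites tight at $o$ lie on $\Gamma$. Their geodesics leave $o$ between the horizontal and the first edge of $C$, so there is a descent direction and the center is not $o$.

Thus a tree for the center, with $O(m)$ further operations, decides membership in $A^{m-2}$. This set has at least $(k/2)^{m-2}$ components. By Ben-Or's argument~\cite{BenOr}, the inputs that reach one leaf of depth at most $h$ form a set with $2^{O(h+m)}$ components. Pick one point in each component of $A^{m-2}$. At most $2^{O(h+m)}$ of these points are accepted within depth $h$, so their average depth is $\Omega(m\log n)$. Averaging over the random choices gives the bound for randomized trees.
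\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ahn} H.-K. Ahn, L. Barba, P. Bose, J.-L. De Carufel, M. Korman, and E. Oh. A linear-time algorithm for the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.}, 56:836--859, 2016. arXiv:1501.00561.
\bibitem{AFW} B. Aronov, S. Fortune, and G. Wilfong. The furthest-site geodesic Voronoi diagram. \emph{Discrete Comput. Geom.}, 9:217--255, 1993.
\bibitem{AT} T. Asano and G. Toussaint. Computing the geodesic center of a simple polygon. Technical report, McGill University, 1985.
\bibitem{Barba} L. Barba. Optimal algorithm for geodesic farthest-point Voronoi diagrams. In \emph{Proc. SoCG}, 2019. arXiv:1809.01481.
\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.
\bibitem{BenOr} M. Ben-Or. Lower bounds for algebraic computation trees. In \emph{Proc. STOC}, pages 80--86, 1983.
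\bibitem{BW} B. W. Brewer and H. Wang. Implicit additively weighted geodesic Voronoi diagrams and applications. arXiv:2610.42075, 2026. To appear in \emph{Proc. SODA 2027}.
\bibitem{BH} M. R. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{Cha} B. Chazelle. Triangulating a simple polygon in linear time. \emph{Discrete Comput. Geom.}, 6:485--524, 1991.
\bibitem{CM} B. Chazelle and J. Matou\v sek. On linear-time deterministic algorithms for optimization problems in fixed dimension. \emph{J. Algorithms}, 21:579--597, 1996.
\bibitem{Cla} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42:488--499, 1995.
\bibitem{Dyer} M. E. Dyer. On a multidimensional search technique and its application to the Euclidean one-centre problem. \emph{SIAM J. Comput.}, 15:725--738, 1986.
\bibitem{EG} H. Edelsbrunner and L. J. Guibas. Topologically sweeping an arrangement. \emph{J. Comput. Syst. Sci.}, 38:165--194, 1989.
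\bibitem{GW} B. G\"artner and E. Welzl. Linear programming: randomization and abstract frameworks. In \emph{Proc. STACS}, pages 669--687, 1996.
\bibitem{GH} L. J. Guibas and J. Hershberger. Optimal shortest path queries in a simple polygon. \emph{J. Comput. Syst. Sci.}, 39:126--152, 1989.
\bibitem{GHLST} L. J. Guibas, J. Hershberger, D. Leven, M. Sharir, and R. E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. \emph{Algorithmica}, 2:209--233, 1987.
\bibitem{HT} D. Harel and R. E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM J. Comput.}, 13:338--355, 1984.
\bibitem{Her} J. Hershberger. A new data structure for shortest path queries in a simple polygon. \emph{Inform. Process. Lett.}, 38:231--235, 1991.
\bibitem{HS} J. Hershberger and S. Suri. Matrix searching with the shortest-path metric. \emph{SIAM J. Comput.}, 26:1612--1634, 1997.
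\bibitem{LP} D. T. Lee and F. P. Preparata. Euclidean shortest paths in the presence of rectilinear barriers. \emph{Networks}, 14:393--410, 1984.
\bibitem{LN} A. Lubiw and A. M. Naredla. The geodesic edge center of a simple polygon. In \emph{Proc. SoCG}, 2023. arXiv:2303.09702.
\bibitem{Meg} N. Megiddo. Linear-time algorithms for linear programming in $\mathbb R^3$ and related problems. \emph{SIAM J. Comput.}, 12:759--776, 1983.
\bibitem{OA} E. Oh and H.-K. Ahn. Voronoi diagrams for a moderate-sized point-set in a simple polygon. \emph{Discrete Comput. Geom.}, 63:418--454, 2020. arXiv:1801.02292.
\bibitem{PSR} R. Pollack, M. Sharir, and G. Rote. Computing the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.}, 4:611--626, 1989.
\bibitem{WangFVD} H. Wang. An optimal deterministic algorithm for geodesic farthest-point Voronoi diagrams in simple polygons. In \emph{Proc. SoCG}, 2021.
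\bibitem{WangZone} H. Wang. A simple algorithm for computing the zone of a line in an arrangement of lines. arXiv:2111.08238, 2021.
\end{thebibliography}

\end{document}
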